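\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\ep}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mopt}{\mathsf{MAX}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sig}{\mathsf{Sg}}

\title{A Tight EPTAS for Stochastic Dynamic Programs\\ with Single-Use Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic dynamic programs of Fu, Li and Xu (ICALP 2018), where a system with $K$ possible values is driven by $n$ items, each usable once. For constant $K$, nondecreasing values and nonnegative expected profits, they obtain profit $\opt-O(\ep)\cdot\mopt$ in time $n^{2^{O(\ep^{-3})}}$. Here $\mopt$ is the optimum from the best starting value. We prove the following.
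\begin{enumerate}
\item \emph{Nonnegative profits.} Profit $(1-\ep)\opt$ can be obtained in deterministic time $2^{(K/\ep)^{O(K)}}$ times a fixed polynomial in the input length. The value may move up and down arbitrarily.
\item \emph{Arbitrary profits.} An additive guarantee holds in the same time with no assumption on transitions or signs. A multiplicative guarantee is impossible here unless $\mathrm{P}=\mathrm{NP}$.
\item \emph{Optimality.} Under the Exponential Time Hypothesis, a factor $2^{(1/\ep)^{\Omega(K)}}$ in the running time is necessary for every fixed $K\ge7$. This holds even under the original assumptions and for the original guarantee.
\end{enumerate}
\end{abstract}

\section{Introduction}

Suppose that a decision maker steers a random system by spending items. In a round she looks at the current value of the system and picks an unused item. She receives a profit, and the value changes at random. She has a limited number of rounds and wants to maximize her expected total profit.

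Fu, Li and Xu \cite{FLX} formalized this as follows. An instance $\cJ$ has a set $\cV$ of $K$ values, an initial value $I_1$, a set $\cA$ of $n$ items, a horizon $1\le T\le n$, and a terminal profit $h:\cV\to\mathbb{Q}$. Using item $a$ at value $I$ gives a random profit $g(I,a)$ and a random next value $f(I,a)$, independently of the past. A policy may stop early, which is modeled in \cite{FLX} by idle items.

We allow an item to be usable in several ways, as some applications in \cite{FLX} require. So an item is a finite set of \emph{options}, and playing one of them uses up the item. An option $o$ can be played at one value $I_o$. It has expected profit $\cG_o$ and leads to $J\in\cV$ with probability $\Phi_o(J)$. The basic model has one option for each item and value. All data are rational, and $|\cJ|$ is the input length. The optimal profit from value $I$ with item set $S$ and $t$ remaining rounds satisfies $\DP(I,S,0)=h(I)$ and
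\begin{equation}\label{eq:bellman}
\DP(I,S,t)=\max\Big\{h(I),\ \max_{a\in S,\ o\in a,\ I_o=I}\Big[\cG_o+\sum_J\Phi_o(J)\,\DP(J,S\setminus a,t-1)\Big]\Big\}.
\end{equation}
It is nondecreasing in $S$ and $t$. We write $\opt=\DP(I_1,\cA,T)$ and $\mopt=\max_I\DP(I,\cA,T)$. The recursion ranges over all subsets of $\cA$, so we look for approximations.

\subsection{Our Results}

The main theorem of \cite{FLX} rests on three conditions.

\begin{assump}\label{as}
\begin{enumerate}[(1)]
\item $K$ is a constant.
\item $\cV$ is ordered, and no option can decrease the value.
\item All $h(I)$ and all $\cG_o$ are nonnegative.
\end{enumerate}
\end{assump}

Under Assumption \ref{as}, it gives a policy of expected profit $\opt-O(\ep)\cdot\mopt$ in time $n^{2^{O(\ep^{-3})}}$. The ratio $\mopt/\opt$ can be arbitrarily large. Our main result makes the error relative, removes condition (2), and takes $\ep$ and $K$ out of the exponent of $n$.

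In all theorems below, algorithms and policies are deterministic. A policy is output as a program, and the time bound covers both its construction and any complete run of it.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{as}(3) holds. For every $\ep\in(0,1)$, we can find a policy with expected profit at least $(1-\ep)\opt$ in time $2^{(K/\ep)^{O(K)}}\cdot|\cJ|^{O(1)}$. The hidden constants are absolute.
\end{thm}

For constant $K$ this is an efficient polynomial time approximation scheme (EPTAS) with running time $2^{\mathrm{poly}(1/\ep)}|\cJ|^{O(1)}$. For an additive guarantee, condition (3) can be removed as well.

\begin{thm}\label{thm:signed}
For every instance and every $\ep\in(0,1)$, we can find a policy with expected profit at least $\opt-\ep\Delta$ in time $2^{(K/\ep)^{O(K)}}\cdot|\cJ|^{O(1)}$, where $\Delta=\max_I\,[\DP(I,\cA,T)-h(I)]$. If $h\ge0$, then $\Delta\le\mopt$.
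\end{thm}

The running time is optimal up to the constant in the top exponent, and the remaining restrictions are necessary. We write ETH for the Exponential Time Hypothesis \cite{IP}.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}[(a)]
\item Fix $K\ge7$, and consider instances satisfying Assumption \ref{as}. Under ETH, a policy of profit $\opt-\ep\cdot\mopt$ cannot be found in time $2^{(1/\ep)^{cK}}|\cJ|^{O(1)}$. Unless $\mathrm{P}=\mathrm{NP}$, it cannot be found in time $(|\cJ|/\ep)^{O(1)}$.
\item If only condition (3) is dropped, deciding whether $\opt>0$ is NP-hard for $K=8$.
\item If only condition (1) is dropped, finding a policy of profit $\opt-c\cdot\mopt$ is NP-hard.
\end{enumerate}
\end{thm}

\noindent\textbf{Our Approach:}
The algorithm of \cite{FLX} cuts an optimal decision tree into a bounded number of blocks. This uses the fact that the value changes fewer than $K$ times. For us it may change $n$ times, and all the profit may come from exponentially unlikely paths. We replace blocks by three tools.

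The first consists of two pigeonhole lemmas with relative errors (Section \ref{sec:pre}). Among $L$ disjoint sets of items, one can be set aside at a cost of $(K/L)\opt$. Moreover, a policy that tolerates $K-1$ unlikely accidents loses only a small fraction of its profit, however the accidents are correlated with the profit.

The second is a \emph{background flow}, computed by linear programming. It assigns to each transition a scale $F$ that no policy can much exceed, apart from its use of a few items. The items set aside can reproduce this flow. This forces the profit-to-go to be Lipschitz along a transition, with relative constant about $1/F$. Hence transition probabilities can be rounded relative to $F$, which leaves $(K/\ep)^{O(K)}$ classes of options.

The third deals with the fact that one item can serve many classes. We represent all small items by a short list of \emph{tokens}, with which a policy buys credit for the classes. A sampling argument shows that a suitable list exists, and that purchases can be filled online with real items. We then solve a Markov decision process over tokens and credits exactly.

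\subsection{Applications}

\subsubsection{Committed ProbeTop-$k$ and Committed Pandora's Box}
There are $n$ boxes with independent, explicitly given, finitely supported prizes $X_i\ge0$ and opening costs $c_i\ge0$. We may open at most $T$ boxes and accept at most $k$ prizes. Each prize must be accepted or rejected when it is seen. The objective is the accepted total minus the costs. This includes both committed problems of \cite{FLX}, where each has a PTAS for constant $k$.

\begin{cor}
This problem has a $(1-\ep)$-approximation in time $2^{(k/\ep)^{O(k)}}$ times a fixed polynomial in the input length.
\end{cor}
\begin{proof}
We use the formulation of \cite{FLX}. An optimal policy accepts $X_i$ when it is at least the difference of the two continuation values. So let the value count the accepted prizes, and give box $i$ one option for each value below $k$ and each threshold in $\mathrm{supp}(X_i)\cup\{\infty\}$. Then $K=k+1$, $h=0$ and $\Delta=\opt$. Apply Theorem \ref{thm:signed}.
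\end{proof}

\subsubsection{ProbeTop-$k$, Stochastic Target and Stochastic Blackjack Knapsack}
Sections 4, 7 and 8 of \cite{FLX} reduce these problems to dynamic programs whose number of values and required accuracy depend only on $\ep$ and $k$. Substituting Theorem \ref{thm:main} into these reductions turns each PTAS into an EPTAS. The guarantees, including the relaxation of the target or the capacity, stay as in \cite{FLX}.

\subsubsection{Gambling with One-Time Bets}
A gambler has a fortune in $\{0,\dots,K-1\}$ and may place at most $T$ out of $n$ bets, each at most once. A bet can raise or lower the fortune, and she wants to reach $K-1$ before $0$. This violates Assumption \ref{as}(2). Theorem \ref{thm:main} approximates her best chance within a factor $1-\ep$, however small that chance is.

\subsection{Related Work}
Block adaptive policies were introduced by Bhalgat, Goel and Khanna \cite{BGK} and developed by Li and Yuan \cite{LY} and in \cite{FLX}. The closest later work is by Segev and Singla \cite{SS}. They give EPTASs for adaptive and non-adaptive Probemax, free-order prophets, and committed Pandora's box with one selection, by problem-specific reductions to a multi-dimensional Santa Claus problem. Mehta et al.\ \cite{MNPR} and Liu et al.\ \cite{LPPSS} independently gave EPTASs for non-adaptive Probemax and free-order prophets, respectively.

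We know of no earlier improvement of the general theorem of \cite{FLX}. It is the engine of the PTASs for Pandora's problem with nonobligatory inspection \cite{BC,FLL}, including the recent one for several selections \cite{BHL}. The FPTAS framework of Halman et al.\ \cite{HKLOS} concerns scalar states, and does not track a set of unused items.

Several of our ingredients are standard. Rounded signatures and the split into large and small items are in the spirit of \cite{LY,FLX,SS}. Our flow polytope modifies the occupation measure program for Markov decision processes \cite{Alt}. Counters that change at random go back to Morris \cite{Mor}, and the use of a sample to guide an online allocation appears in Devanur and Hayes \cite{DH}. We also use potential-based reward shaping \cite{NHR} and pessimistic estimators \cite{Rag}.

\section{Policies and Winning Probabilities}\label{sec:pre}

In Sections \ref{sec:pre} and \ref{sec:credit} and in the appendices, Assumption \ref{as}(3) holds and $L=\lceil100K/\ep\rceil$.

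We first turn profits into probabilities. Let $G$ be the largest of the numbers $\cG_o$ and $h(I)$. We may assume $G>0$. Put $\iota=1/(LTG)$, and add two terminal outcomes $\top$ (win) and $\bot$ (lose). Playing $o$ now leads to $\top$ with probability $P_o(\top)=\iota\cG_o$, and to $J\in\cV$ with probability $P_o(J)=(1-\iota\cG_o)\Phi_o(J)$. Stopping at $I$ leads to $\top$ with probability $\iota h(I)$, and otherwise to $\bot$.

A decision tree is a policy for both versions. Its winning probability is $\iota$ times its expected discounted profit, where each profit is multiplied by the product of $1-\iota\cG_o$ over the preceding options. These products lie in $[1-1/L,1]$. So, at the cost of a factor $1-1/L$, we may maximize the winning probability. In these sections and the appendices, $\DP$ and $\opt$ refer to it.

\begin{lemma}\label{lem:relay}
Let $S_1,\dots,S_\ell$ be disjoint sets of items. Then
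\[
\sum_{j=1}^{\ell}\DP(I,S\setminus S_j,t)\ge(\ell-K)\,\DP(I,S,t).
\]
Moreover, $\DP(I,S,t-\lfloor t/L\rfloor)\ge(1-K/L)\,\DP(I,S,t)$. Both statements remain true if options may also lead to $\bot$.
\end{lemma}
\begin{proof}
Consider a run of an optimal policy $\sigma$. Give a step the color $j$ if it uses an item of $S_j$. We let $\ell$ agents follow the run. Agent $j$ copies the steps of $\sigma$, including a final stop, until a step has color $j$. It skips that step and \emph{waits} at its current value. As soon as the run is at this value again, the agent resumes copying.

Each agent is a legal randomized policy, since it can draw for itself the outcomes of the steps that it skips. Agent $j$ uses no item of $S_j$.

Before each step, no agent is waiting at the current value of the run. The step leaves at most one agent waiting there. Hence at most one agent waits at each value at any time. When $\sigma$ wins, at least $\ell-K$ agents therefore win with it. Taking expectations gives the first claim.

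For the second, take $\ell=L$ and give step $r$ the color $r\bmod L$. Each agent then plays at most $t-\lfloor t/L\rfloor$ options.
\end{proof}

The second lemma converts absolute error bounds into relative ones. Consider a random run with a bounded number of steps, which ends in $\top$ or $\bot$. Let $I_t$ be its current value. Let $u_t\in[0,1]^{\cV}$ be determined by the history, with $u_t(\top)=1$ and $u_t(\bot)=0$. Put $X_t=u_t(I_t)$.

We divide the run into \emph{epochs}. Each epoch has an \emph{alarm}, which is a nonnegative supermartingale that is at most $p$ when the epoch starts. The epoch ends once the alarm is at least $1$. Unless the run is over, a new epoch then starts, with one exception: if an earlier epoch started at the current value, the run is \emph{aborted}. So there are at most $K$ epochs.

\begin{lemma}\label{lem:alarm}
Suppose that $Kp\le1$, that $u_t$ is coordinatewise nonincreasing in $t$, and that $X_t$ is a submartingale. Then the run wins without being aborted with probability at least $(1-Kp)X_1$.
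\end{lemma}
\begin{proof}
Let $\ell_t$ be the number of epochs started by time $t$. Let $X^{(i)}$ be the value of $X$ at the start of epoch $i$. Let $\Pi^{(i)}_t$ be its alarm, frozen when the epoch ends. Define
\begin{equation}\label{eq:psi}
\Psi_t=\big(1-(K-\ell_t)p\big)X_t-\sum_{i\le\ell_t}X^{(i)}\Pi^{(i)}_t .
\end{equation}
Initially $\Psi_1\ge(1-Kp)X_1$. A step does not decrease $\Psi$ in conditional expectation. Starting a new epoch adds $pX_t$ and subtracts at most $pX_t$. So $\Psi$ is a submartingale.

At the end, $\Psi\le1$ after a win and $\Psi\le0$ after a loss. If the run is aborted at value $I$, then some finished epoch $i$ started at $I$. Its alarm is at least $1$, and $X_t=u_t(I)\le X^{(i)}$. So $\Psi\le0$ in this case too.
\end{proof}

We say that a quantity is \emph{monitored} if it starts at $0$, changes by at most $1/L$ per step, and is within $1/L$ of its value at the start of the epoch whenever the alarm is below $1$. A monitored quantity never exceeds $2K/L<1$ in absolute value.

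\section{Credit Policies}\label{sec:credit}

Short horizons can be handled by rounding and exact dynamic programming. The proof of the next lemma is in Appendix \ref{app:short}.

\begin{lemma}\label{lem:short}
If $T<L^7$, a policy that wins with probability at least $(1-5K/L)\opt$ can be found in time $2^{L^{O(K)}}|\cJ|^{O(1)}$.
\end{lemma}

From now on $n\ge T\ge L^7$. We use the following parameters, whose exponents are not optimized:
\begin{gather*}
M=L^6,\quad \kappa=L^8,\quad C=L^9,\quad H=L^{14},\quad \eta=L^{-25},\quad d=K(1+1/\eta)^{K+1},\\
Q=d^4,\quad \nu=d^{-2},\quad \zeta=d^{-9},\quad D=Q/\zeta=d^{13},\quad \rho=d^{-16},\quad m=d^{68},\quad \xi=d^{-118}.
\end{gather*}
Note that $L\ge100K$ and $L^{50}\le d=(K/\ep)^{O(K)}$ for $K/\ep\ge 2$, which we may assume.

\subsection{Constructing a Background Flow}

An \emph{edge} is a pair $e=(I,J)$ with $I\in\cV$, $J\in\cV\cup\{\top\}$ and $J\ne I$. There are $K^2$ edges. Let $P_o(e)=P_o(J)$ if $I_o=I$, and $P_o(e)=0$ otherwise. For nonnegative variables $x_o$ and $y_a(e)$, write
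\[
x_a(e)=\sum_{o\in a}x_oP_o(e),\qquad F(e)=\sum_a y_a(e).
\]
Let $\mathcal P$ be the polytope given by
\begin{gather}
\sum_{o\in a}x_o\le1,\qquad \sum_ox_o\le T,\qquad y_a(e)\le x_a(e),\qquad y_a(e)\le F(e)/M\qquad\text{for all }a,e,\label{eq:P1}\\
\sum_{e\text{ leaving }I}\ \sum_ax_a(e)-\sum_{e\text{ entering }I}F(e)\le1\qquad\text{for all }I\in\cV.\label{eq:P2}
\end{gather}
Thus $F$ is an almost balanced flow to which each item contributes little. For each edge $e$, compute a point of $\mathcal P$ that maximizes $F(e)$. From now on $(x,y,F)$ denotes the average of these $K^2$ points. Every point $(x',y',F')$ of $\mathcal P$ then satisfies
\begin{equation}\label{eq:dom}
F'(e)\le K^2F(e)\quad\text{for all }e.
\end{equation}
Summing \eqref{eq:P2} over $I$ gives
\begin{equation}\label{eq:extra}
\sum_{a,e}\big(x_a(e)-y_a(e)\big)\le K.
\end{equation}

\begin{lemma}\label{lem:lip}
Let $u:\cV\cup\{\top\}\to\mathbb R_{\ge0}$ satisfy $\sum_JF(I,J)(u(J)-u(I))\le\kappa u(I)$ for all $I\in\cV$. Then, for all $I\in\cV$,
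\[
\sum_JF(I,J)\,|u(J)-u(I)|\le4K\kappa\,u(I)\le C\,u(I).
\]
\end{lemma}
\begin{proof}
Fix $I$ and let $v=\min\{u,u(I)\}$. For $I'\in\cV$ put $\delta(I')=\sum_JF(I',J)(v(J)-v(I'))$. If $u(I')\ge u(I)$, then $\delta(I')\le0$. Otherwise $v(I')=u(I')$ and $v\le u$, so $\delta(I')\le\kappa u(I')\le\kappa u(I)$.

By \eqref{eq:P1} and \eqref{eq:P2}, the outflow of $F$ at each value exceeds the inflow by at most $1$. Since $0\le v\le u(I)$, we get $\sum_{I'}\delta(I')\ge-Ku(I)$. Therefore
\[
\sum_JF(I,J)\,(u(I)-u(J))^+=-\delta(I)\le\big(K+(K-1)\kappa\big)u(I).
\]
By hypothesis, $\sum_JF(I,J)(u(J)-u(I))^+$ exceeds this sum by at most $\kappa u(I)$. Add the two bounds.
\end{proof}

For each edge $e$, choose $M$ items with the largest $\max_{o\in a}P_o(e)$. We call the at most $K^2M$ chosen items \emph{critical}. Every option $o$ of a noncritical item satisfies
\begin{equation}\label{eq:noncrit}
P_o(e)\le K^2F(e).
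\end{equation}
Indeed, if $P_o(e)>0$, put $x'=1/M$ on the best option of each of the $M$ items chosen for $e$. Put $y'_a(e)=P_o(e)/M$ for these items, and set all other variables to zero. This point lies in $\mathcal P$ and has $F'(e)=P_o(e)$, so \eqref{eq:dom} applies.

For an option $o$ of a noncritical item, define its \emph{signature} and its \emph{weight} by
\[
\sig(o)=\Big(\frac1T,\ \Big(\frac{P_o(e)}{F(e)}\Big)_{e\text{ leaving }I_o}\Big)\in\mathbb R^{K+1},\qquad w_o=\|\sig(o)\|_1,
\]
with $0/0=0$. By \eqref{eq:noncrit}, $0<w_o\le2K^3$. The weight of a path is the total weight of the options of noncritical items played on it.

\begin{lemma}\label{lem:weight}
Let $t\le T$, and let $\sigma$ be the optimal policy from $(I,S,t)$ given by Bellman's recursion. Then $\sigma$ wins along a path of weight at most $H$ with probability at least $(1-1/L)\DP(I,S,t)$.
\end{lemma}
\begin{proof}
We first show that any policy with at most $T$ rounds, from any value, has expected path weight at most $L^{11}$. Let $x'_o$ be the probability that it plays $o$. Then $\sum_ax'_a(e)$ is the expected number of moves along $e$, and $x'_a(e)\le1$. A path leaves each value at most once more often than it enters it.

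Let $\theta_e$ be the $M$-th largest of the numbers $x'_a(e)$, and put $y'_a(e)=\min\{x'_a(e),\theta_e\}$. Then $y'_a(e)\le F'(e)/M$, and fewer than $M$ items have $y'_a(e)<x'_a(e)$. So the left side of \eqref{eq:P2} is at most $1+(K-1)M\le KM$. Hence $(x',y')/(KM)\in\mathcal P$, and $F'(e)\le K^3MF(e)$ by \eqref{eq:dom}. With \eqref{eq:noncrit} we obtain
\[
\sum_{a\text{ noncritical}}x'_a(e)\le F'(e)+MK^2F(e)\le2K^3MF(e).
\]
The expected weight is thus at most $1+2K^5M\le L^{11}$.

Now apply Lemma \ref{lem:alarm} to $\sigma$. As $u$ we take the vector $\DP(\cdot,S',t')$ for the currently remaining items $S'$ and rounds $t'$. It is nonincreasing, and $X$ is a martingale. The alarm is $L/H$ times the conditional expectation of the weight played from the start of the epoch to the end of the run of $\sigma$. It starts at most at $p=L^{-2}$. The weight played so far, divided by $H$, is monitored. This proves the lemma.
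\end{proof}

\subsection{Classifying the Items}

The \emph{class} of an option $o$ of a noncritical item consists of $I_o$ and the vector $\sig(o)/w_o$, rounded down to multiples of $\eta$. There are $d$ possible classes. If $o$ and $o'$ have the same class and $\lambda=w_{o'}/w_o$, then $\|\sig(o')-\lambda\sig(o)\|_\infty\le\eta w_{o'}$. That is,
\begin{equation}\label{eq:same}
|P_{o'}(e)-\lambda P_o(e)|\le\eta w_{o'}F(e)\quad\text{for all }e,\qquad |1-\lambda|\le\eta Tw_{o'}.
\end{equation}
Let $w_a(\tau)$ be the largest weight of an option of $a$ in class $\tau$. It is $0$ if there is none, and in particular if $a$ is critical. A class $\tau$ is \emph{abundant} if $\sum_aw_a(\tau)\ge d^3$, and \emph{scarce} otherwise. Put $q_a=\sum_{\tau\text{ scarce}}w_a(\tau)$. Then $\sum_aq_a\le Q$.

\begin{lemma}\label{lem:part}
In time polynomial in $|\cJ|$ and $d$, we can partition $\cA$ into cells $E_j$ and $E_{j,\tau}$, for $j\in[L]$ and all classes $\tau$, such that for all $j$, all edges $e$ and all abundant $\tau$,
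\[
\Big|2L\sum_{a\in E_j}y_a(e)-F(e)\Big|\le\frac{F(e)}L,\qquad\sum_{a\in E_{j,\tau}}w_a(\tau)>L^{19}.
\]
\end{lemma}
\begin{proof}
Place the items independently, choosing each $E_j$ with probability $1/(2L)$ and each $E_{j,\tau}$ with probability $1/(2Ld)$. Let $\delta_{j,e}$ (for $F(e)>0$) and $\delta_{j,\tau}$ (for abundant $\tau$) be the relative deviations of the two sums from their means. Then $\E\delta_{j,e}^2\le2L/M$ and $\E\delta_{j,\tau}^2\le2Ld\cdot2K^3/d^3$. Hence
\[
\E\Big[L^2\sum_{j,e}\delta_{j,e}^2+4\sum_{j,\tau}\delta_{j,\tau}^2\Big]\le\frac{2K^2L^4}{M}+\frac{16K^3L^2}{d}<1.
\]
Place the items one by one without increasing the conditional expectation of this quadratic expression. In the end $|\delta_{j,e}|\le1/L$ and $|\delta_{j,\tau}|\le1/2$. The second sum is then at least $d^2/(4L)>L^{19}$.
\end{proof}

The algorithm tries every $j\in[L]$. Given $j$, the set $\cA_j=E_j\cup\bigcup_\tau E_{j,\tau}$ is the \emph{reserve}. An item outside the reserve is \emph{large} if it is critical or has $q_a\ge\xi$, and \emph{small} otherwise. There are at most $K^2M+Q/\xi=d^{O(1)}$ large items.

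\subsection{Enumerating Token Lists}

A \emph{token list} is a list $R=(R_1,\dots,R_m)$ of nonnegative vectors indexed by the scarce classes. Its entries must be multiples of $\rho/m$, and $\sum_l\|R_l\|_1\le Q$. There are $2^{d^{O(1)}}$ token lists.

A \emph{purchase} is a pair $(\tau,B)$ with $\tau$ scarce, $B\subseteq[m]$ and $\sum_{l\in B}R_l(\tau)\ge\zeta$. Let $\cU$ be the forest of all nonempty sequences of purchases with disjoint sets $B$, ordered by the prefix relation $\preceq$. We write $(\tau_v,B_v)$ for the last purchase of $v\in\cU$. The forest has depth at most $D$, and $|\cU|\le D(d2^m)^D\le\exp(d^{81})$.

We call $R$ \emph{admissible} if there are numbers $\chi_v(a)\ge0$, for $v\in\cU$ and small $a$, such that
\begin{equation}\label{eq:adm}
\sum_{v'\preceq v}\chi_{v'}(a)\le1\quad\text{for all }v,a,\qquad\sum_a\chi_v(a)\,w_a(\tau_v)\ge\zeta-\rho\quad\text{for all }v.
\end{equation}
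This is a linear program of size $2^{d^{O(1)}}|\cJ|^{O(1)}$. For an admissible list, purchases can be filled online with real items.

\begin{lemma}\label{lem:fill}
If $R$ is admissible, we can find in time $2^{d^{O(1)}}|\cJ|^{O(1)}$ sets $S_v$ of small items, for $v\in\cU$, such that $S_v\cap S_{v'}=\emptyset$ whenever $v'\prec v$, and $\sum_{a\in S_v}w_a(\tau_v)\ge\zeta-2\rho$ for all $v$.
\end{lemma}
\begin{proof}
Draw an independent uniform threshold in $[0,1)$ for each small item $a$. Put $a$ into $S_v$ if its threshold lies in $[\sum_{v'\prec v}\chi_{v'}(a),\sum_{v'\preceq v}\chi_{v'}(a))$. This gives disjointness. Let $\theta=\rho/(2\xi Q)=d^{98}/2$, so that $\theta\xi\le1/2$. Then
\[
\E\sum_v\prod_{a\in S_v}\big(1-\theta w_a(\tau_v)\big)\le|\cU|\,e^{-\theta(\zeta-\rho)}.
\]
Each threshold has at most $|\cU|+1$ essentially different choices. Fix the thresholds one by one without increasing the conditional expectation of the sum. We have $1-s\ge e^{-s-s^2}$ on $[0,1/2]$ and $\sum_{a\text{ small}}w_a(\tau_v)^2\le\xi Q$. So every $v$ satisfies
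\[
\sum_{a\in S_v}w_a(\tau_v)\ge\zeta-\rho-\theta\xi Q-\frac{\ln|\cU|}{\theta}\ge\zeta-2\rho.\qedhere
\]
\end{proof}

A good list can be obtained by sampling. Let $Q'=\sum_{a\text{ small}}q_a$, and let $z_a=(w_a(\tau)/q_a)_{\tau\text{ scarce}}$ when $q_a>0$. Draw small items $a_1,\dots,a_m$ independently, choosing $a$ with probability $q_a/Q'$. The \emph{sampled list} has $R_l=(Q'/m)z_{a_l}$, rounded down to multiples of $\rho/m$. If $Q'=0$, it consists of zero vectors. The proof of the next lemma is in Appendix \ref{app:sample}.

\begin{lemma}\label{lem:sample}
The sampled list is admissible with probability at least $1-4/d$.
\end{lemma}

\subsection{Constructing the Credit Program}

Given $j$ and $R$, we define a Markov decision process, the \emph{credit program}. Its state consists of a value $I$ and a \emph{configuration} $c=(S,t,N,k)$. Here $S$ is a set of large items, $t\in\{0,\dots,T'\}$ is a clock with $T'=\lfloor(1-\frac1{2L})T\rfloor$, and $N\subseteq[m]$ is the set of unspent tokens. The vector $k$ holds an integer credit $k_\tau\ge0$ for each scarce class. We require $\zeta\sum_\tau k_\tau+\sum_{l\in N}\|R_l\|_1\le Q$. The initial configuration $c_1$ has all large items, $t=T'$, all tokens, and no credit.

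An action is a finite list of \emph{events} with nonnegative \emph{rates}. When the action is taken, one event occurs, with probability proportional to its rate. The \emph{drift} of a quantity is the sum over the events of the rate times the expected change of the quantity. It has the same sign as the expected change under the action. The following actions are available at $(I,c)$.
\begin{enumerate}[({A}1)]
\item \emph{Stop}, with the same outcome as in the instance.
\item \emph{Buy}, for a purchase $(\tau,B)$ with $B\subseteq N$. This removes $B$ from $N$ and increases $k_\tau$ by one.
\item \emph{Background}. Move to $J$ at rate $F(I,J)$, and lose at rate $\kappa$.
\item \emph{An option $o$ at $I$ of an item $a\in S$}, provided $t\ge1$. At rate $1$, \emph{play}: move according to $P_o$ and remove $a$ from $S$. At rate $1$, decrease $t$ by one (a \emph{clock tick}).
\item \emph{An option $o$ at $I$ of a small item}, with class $\tau$. This requires $t\ge1$ and, if $\tau$ is scarce, $\zeta k_\tau\ge\nu$. At rate $1$, \emph{play}: move according to $P_o$, leaving $c$ unchanged. Clock ticks have rate $1+\eta Tw_o$, and losing has rate $2C\eta w_o$. If $\tau$ is scarce, then at rate $w_o/\zeta$ decrease $k_\tau$ by one (a \emph{credit tick}).
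\end{enumerate}
Note that (A5) does not use up the item.

Let $U(I,c)$ be the largest winning probability in the credit program. From any state and under any strategy, the process ends within $T'+D+1$ actions with probability bounded away from zero. So $U$ satisfies Bellman's equation: its drift is at most $0$ under every action, and equals $0$ under some action at each state. The program has $2^{d^{O(1)}}|\cJ|^{O(1)}$ states and actions, and $U$ can be computed by linear programming.

We need two properties of $U$. First, by (A3), each $U(\cdot,c)$ satisfies Lemma \ref{lem:lip}. Second, the vector $U(\cdot,c)$ never increases during a run. Indeed, a strategy for a smaller configuration can be copied from a larger one, and a purchase is available at every value.

\begin{lemma}\label{lem:complete}
There are $j\in[L]$ and an admissible list $R$ such that $U(I_1,c_1)\ge(1-8K/L)\opt$.
\end{lemma}
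\begin{proof}
Let $T_1=T-\lfloor T/L\rfloor$. By Lemma \ref{lem:relay}, some $j$ has $\DP(I_1,\cA\setminus\cA_j,T_1)\ge(1-K/L)^2\opt$. Let $\sigma$ be the optimal policy for this restricted instance. Let $R$ be the sampled list.

For the analysis, add a \emph{free action} for each option $o$ of a small item. It plays $o$ at rate $1$, loses at rate $Cw_o$, and does not change $c$. Since $P_o(e)\le w_oF(e)$, Lemma \ref{lem:lip} shows that $U$ has drift at most $0$ under this action. So $U$ remains a supermartingale under any strategy, and free actions cannot raise the winning probability above $U(I_1,c_1)$.

\emph{The strategy.} We imitate $\sigma$. When $\sigma$ stops, we stop. When $\sigma$ plays $o$, we repeat an action for $o$ until its play event occurs. For a large item this action is (A4). For a small item it is (A5), with one exception. If the class $\tau$ of $o$ is scarce, and the earlier options of small items in class $\tau$ have total weight below $4\nu$, we use the free action.

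For each scarce $\tau$, we group the played options of small items in class $\tau$ into consecutive \emph{batches}. A batch is closed once its weight reaches $\zeta+2\rho$. Its weight is then below $\zeta+3\rho$, since $\xi\le\rho$. At most $D$ batches are closed in total. When a batch closes, we buy a credit for $\tau$ with all tokens $l$ such that $a_l$ is an item of the batch. If a required action is unavailable, we give up.

\emph{Bad events.} We can generate this process as follows. First draw the path of $\sigma$. Give each step an independent exponential duration of mean $1$. During it, the other events of the chosen action occur as independent Poisson processes with their rates. For an event of rate $r$, the number of occurrences in the step has mean $r$ and variance $r+r^2$. Given the path, the steps are independent of each other and of the sample.

Fix a winning path of weight at most $H$. Each of the following has conditional probability at most $1/L$.
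\begin{enumerate}[(i)]
\item \emph{A losing event occurs.} The expected number of these is at most $2C\eta H+Cd(4\nu+\xi)\le1/L$.
\item \emph{There are at least $T'$ clock ticks.} Their number has mean at most $T_1+\eta TH\le T'-T/(4L)$ and variance at most $T(2+2K^3\eta T)$. Chebyshev's inequality gives the bound $16L^2(2/T+2K^3\eta)\le1/L$.
\item \emph{The tokens of a closed batch do not form a purchase.} Before rounding, the sum of their $\tau$-entries has mean at least $\zeta+2\rho$ and variance at most $Q^2/m$. Rounding costs at most $\rho$. Chebyshev's inequality and a union bound give $DQ^2/(m\rho^2)\le1/L$.
\item \emph{For some scarce $\tau$, after some step, $\zeta$ times the number of credit ticks of $\tau$ exceeds the weight played through (A5) in class $\tau$ by more than $\nu$.} A step adds to this difference a centered variable of variance $\zeta w_o+w_o^2\le2\zeta w_o$. Kolmogorov's inequality, summed over $\tau$, gives $2\zeta Q/\nu^2=2/d$.
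\item \emph{$R$ is not admissible.} This is Lemma \ref{lem:sample}.
\end{enumerate}
Suppose that none of these happens. We check that there is always enough credit. Consider a step that uses (A5) in a scarce class $\tau$. Let $\omega$ be the total weight of the earlier options of small items in that class. At least $4\nu$ of it was played by free actions. If $b$ batches of $\tau$ are closed, then $\omega\le(b+1)(\zeta+3\rho)$. Throughout the step we therefore have
\[
\zeta k_\tau\ge\big[\omega-\zeta-3\rho(D+1)\big]-\big[(\omega-4\nu+\xi)+\nu\big]\ge\nu .
\]
So the strategy follows the path and wins. By Lemma \ref{lem:weight},
\[
\E_R\big[\mathbf 1\{R\text{ admissible}\}\cdot U(I_1,c_1)\big]\ge(1-5/L)(1-1/L)(1-K/L)^2\,\opt .
\]
Some outcome of $R$ proves the lemma.
\end{proof}

\subsection{Finding a Nearly Optimal Credit Policy}

It remains to carry out the credit program with real items.

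\begin{lemma}\label{lem:sound}
For every $j$ and every admissible $R$, we can find in time $2^{d^{O(1)}}|\cJ|^{O(1)}$ a deterministic policy that wins with probability at least $(1-1/L)\,U(I_1,c_1)$.
\end{lemma}
\begin{proof}
We first describe a randomized policy, and derandomize it at the end.

\emph{The policy.} It keeps a configuration $c$ in memory, and a \emph{stock} of items for each class. The stock of an abundant class $\tau$ is initially $E_{j,\tau}$. The stock of a scarce class is initially empty. At $(I,c)$ the policy takes an action under which $U$ has drift $0$, and executes it as follows. To \emph{give up} means to stop, which we count as a loss.
\begin{itemize}
\item (A1) and (A4) are executed literally.
\item (A2): update $c$ and add $S_v$ to the stock of $\tau$. Here $v$ is the sequence of purchases so far, and $S_v$ is from Lemma \ref{lem:fill}.
\item (A3): play each option $o$ at $I$ of each unused item of $E_j$ at rate $2Lx_o$. Give up at rate $\kappa/2$.
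\item (A5) for $o$ in class $\tau$: take an unused item $a$ of the stock of $\tau$ with $w_a(\tau)>0$. Let $o'$ be its option in class $\tau$ of weight $w'=w_a(\tau)$, and let $\lambda=w'/w_o$. Play $o'$ at rate $1$. Clock ticks have rate $\lambda+\eta Tw'$. Credit ticks have rate $w'/\zeta$ if $\tau$ is scarce. Give up at rate $C\eta w'$.
\end{itemize}
One step consists of one event. Every step uses an item, is a tick or a purchase, or ends the run. So there are at most $n+T+2D+1$ steps. The large items, the cells of the reserve and the sets $S_v$ met in one run are disjoint, so no item is used twice.

By \eqref{eq:same}, the clock tick rate in (A5) is at least $1$. We split this event into a \emph{counted} tick of rate $1$ and an uncounted tick of the remaining rate. All clock ticks in (A4) are counted. We call the plays in (A4) and (A5) \emph{ordinary}.

\emph{The alarm.} Define the following quantities, omitting edges with $F(e)=0$:
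\begin{align*}
Y&=\frac{4L}T\,\#\{\text{plays in (A3)}\}+2L^2\!\!\sum_{a\in E_j\text{ used}}\ \sum_e\frac{y_a(e)}{F(e)}+L^{-19}\,(\text{weight played from abundant stocks}),\\
Z_0&=\frac{4L}T\big(\#\{\text{ordinary plays}\}-\#\{\text{counted ticks}\}\big),\\
Z_\tau&=\frac2\nu\big(\text{weight played from the stock of }\tau-\zeta\,\#\{\text{credit ticks of }\tau\}\big)\qquad(\tau\text{ scarce}),\\
\beta&=\frac{32L^2}{T^2}\big(T-\#\{\text{ordinary plays}\}\big)+\frac{8\zeta}{\nu^2}\big(Q-\text{weight played from scarce stocks}\big).
\end{align*}
Let $Z$ be the vector formed by $Z_0$ and the $Z_\tau$, and let a star denote the value at the start of the epoch. We run the policy in epochs as in Section \ref{sec:pre}, with the alarm
\[
\Pi=L\big(Y-Y^*+L^{-3}\,\mathbf 1\{\text{not given up}\}\big)+L^2\big(\|Z-Z^*\|_2^2+\beta\big).
\]
The policy stops when the run is aborted. Since $\beta\le32L^2/T+8/d\le L^{-4}$, the alarm starts at most at $p=2L^{-2}$.

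\emph{Feasibility.} A step changes $Y$ and each entry of $Z$ by at most $1/L$. As long as $\beta\ge0$ at all earlier times, these quantities are monitored, and hence below $1$ in absolute value. This has three consequences.
\begin{enumerate}[(a)]
\item There are at most $T'+T/(4L)$ ordinary plays and at most $T/(4L)$ others. So at most $T$ rounds are used. Since also $\sum_aq_a\le Q$, we get $\beta\ge0$ at the current time, and by induction at all times.
\item The item needed in (A5) exists. For an abundant class this follows from $Y<1$ and Lemma \ref{lem:part}. For a scarce class, Lemma \ref{lem:fill} and $Z_\tau<1$ show that the unused items of the stock have total $\tau$-weight at least $\zeta k_\tau-2\rho D-\nu/2>0$.
\item The flow $\widetilde F(e)=2L\sum_{a\in E_j\text{ unused}}y_a(e)$ satisfies $|\widetilde F(e)-F(e)|\le2F(e)/L$. This follows from $Y<1$ and Lemma \ref{lem:part}.
\end{enumerate}

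\emph{The alarm is a supermartingale.} In (A3) the total play rate is at most $2LT$, and each item is played at rate at most $2L$. So $Y$ has drift at most $8L^2+4K^2L^3\le L^{-3}\kappa/2$. In (A5) it has drift at most $L^{-19}w'=L^{-3}C\eta w'$. In both cases this is at most $L^{-3}$ times the rate of giving up. So the first term of $\Pi$ has drift at most $0$.

Each entry of $Z$ has drift $0$. In (A4) and (A5), the drift of $(Z_0-Z_0^*)^2$ is $32L^2/T^2$. In (A5) with a scarce class $\tau$, the drift of $(Z_\tau-Z_\tau^*)^2$ is $4(w'^2+\zeta w')/\nu^2\le8\zeta w'/\nu^2$. The drift of $\beta$ compensates for both.

\emph{$U(I,c)$ is a submartingale.} Write $u=U(\cdot,c)$. Under (A1), (A2) and (A4) the drift is $0$.

Under (A5), compare with $\lambda$ times the rates of the credit program, which give drift $0$. The tick rates agree. The rate of losing is smaller by $C\eta w'$. The rates of the moves differ as in \eqref{eq:same}. By Lemma \ref{lem:lip}, the drift is at least
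\[
C\eta w'u(I)-\eta w'\sum_JF(I,J)\,|u(J)-u(I)|\ge0.
\]
Under (A3), zero drift in the credit program means $\sum_JF(I,J)(u(J)-u(I))=\kappa u(I)$. The real rate along an edge $e$ leaving $I$ is $2L\sum_{a\in E_j\text{ unused}}x_a(e)$. This is $\widetilde F(e)$ plus a nonnegative excess. By \eqref{eq:extra} the excesses sum to at most $2LK$, and any move changes $u$ by at least $-u(I)$. By (c) and Lemma \ref{lem:lip}, the drift is at least
\[
\Big(\kappa-\frac2L\cdot4K\kappa-2LK-\frac\kappa2\Big)u(I)\ge0.
\]
Since $U(\cdot,c)$ never increases, Lemma \ref{lem:alarm} gives a winning probability of at least $(1-2K/L^2)\,U(I_1,c_1)$.

\emph{Derandomization.} The potential $\Psi$ of \eqref{eq:psi} can be computed from the history. At every possible history, the random event does not decrease $\Psi$ in expectation. So some event of positive rate does not decrease it in expectation, where the only remaining randomness is the outcome of the option played or of stopping. Always choose the first such event. Statements (a)--(c) hold on every possible history, and $\Psi$ is still a submartingale. So the proof of Lemma \ref{lem:alarm} gives the same bound.
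\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:main}]
If $T<L^7$, use Lemma \ref{lem:short}. Otherwise compute the background flow, the classes and the partition of Lemma \ref{lem:part}. For every $j\in[L]$ and every token list $R$, test \eqref{eq:adm} and solve the credit program. Apply Lemma \ref{lem:sound} to an admissible pair with the largest $U(I_1,c_1)$. By Lemma \ref{lem:complete}, the resulting policy wins with probability at least $(1-9K/L)\opt$.

Returning to profits costs a factor $1-1/L$, and $10K/L\le\ep$. The total time is $2^{d^{O(1)}}|\cJ|^{O(1)}$, as claimed.
\end{proof}

\section{Profits of Arbitrary Sign}

In this section we prove Theorem \ref{thm:signed}, and $\DP$ again denotes profit. Replace $\cG_o$ by $\cG_o+\sum_J\Phi_o(J)h(J)-h(I_o)$, and $h$ by $0$. This lowers the expected profit of every policy started at $I$ by $h(I)$. So we may assume $h=0$, and then $0\le\DP\le\Delta$.

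A path can contain many large gains and costs that nearly cancel. The next lemma removes them by a second change of potential.

\begin{lemma}\label{lem:shape}
In polynomial time we can find $\psi:\cV\to\mathbb Q_{\ge0}$ and $\Lambda\le3K^2\Delta$ with the following property. Let $\gamma_o=\cG_o+\sum_J\Phi_o(J)\psi(J)-\psi(I_o)$. Then, on every path of every policy,
\[
\max_I\psi(I)+\sum_{o\text{ played}}\gamma_o^+\le\Lambda.
\]
\end{lemma}
\begin{proof}
Minimize $\Lambda=\sum_I\psi(I)+\sum_a\lambda_a+T\lambda_0$ over nonnegative variables, subject to $\gamma_o\le\lambda_a+\lambda_0$ for all $a$ and all $o\in a$. We only need to show that this linear program has value at most $3K^2\Delta$.

Fix $J$ and let $\sigma$ be optimal from $(J,\cA,T)$. Suppose that it makes step $r$ at value $I_r$ with remaining items $S_r$. Put $u_r=\DP(\cdot,S_r,T-r+1)$ and $\delta_r=u_r(I_r)-u_{r+1}(I_r)$, with $\delta_r=0$ if there is no step $r$. Each coordinate of $u_r$ is nonincreasing and lies in $[0,\Delta]$. Hence $\sum_r\delta_r\le K\Delta$ on every path.

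A policy can follow $\sigma$ until just before some step $r$, discard that round and its item, and continue optimally. This loses $\delta_r$. Doing so at a uniformly random $r\in[T]$, or at the step that uses a given item $a$, we get
\[
\DP(J,\cA,T)-\DP(J,\cA,T-1)\le\frac{K\Delta}T,\qquad\sum_a\big[\DP(J,\cA,T)-\DP(J,\cA\setminus a,T)\big]\le K\Delta.
\]
The second bound holds equally with $T-1$ in place of $T$. Now set $\psi=\DP(\cdot,\cA,T)$ and
\[
\lambda_0=\sum_J\big[\psi(J)-\DP(J,\cA,T-1)\big],\qquad\lambda_a=\sum_J\big[\DP(J,\cA,T-1)-\DP(J,\cA\setminus a,T-1)\big].
\]
This solution is feasible by \eqref{eq:bellman}, and its value is at most $K\Delta+2K^2\Delta$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:signed}]
For a path, let $\gamma^+$ and $\gamma^-$ be the sums of the positive and negative parts of its $\gamma_o$, and let $I_*$ be its last value. Call $\gamma^+-\gamma^--\psi(I_*)$ its \emph{score}. The expected profit of a policy is $\psi(I_1)$ plus its expected score. If $\Lambda=0$, stopping at once is optimal. Otherwise let $N=\lceil45K^2/\ep\rceil$ and $B=N^3\Lambda$.

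We build an instance $\cJ'$ with nonnegative profits. It has one extra value, with no options and terminal profit $0$. Option $o$ has profit $\gamma_o^+$. It moves to the extra value with probability $\min\{1,\gamma_o^-/B\}$, and otherwise according to $\Phi_o$. The terminal profit at $I\in\cV$ is $B-\psi(I)$.

The profit in $\cJ'$ of a decision tree equals $\E[Y]$, where the expectation is over its paths in the original instance, and $Y$ is the profit of the path weighted by the probabilities of surviving. The probability $s$ of surviving the whole path satisfies $1-\gamma^-/B\le s\le e^{-\gamma^-/B}$, and
\begin{equation}\label{eq:Y}
s\,\big(\gamma^++B-\psi(I_*)\big)\le Y\le\gamma^++s\,\big(B-\psi(I_*)\big).
\end{equation}
An optimal policy for the original instance has nonnegative profit, so it has $\E\gamma^-\le\Lambda$. By the left inequality, the optimum of $\cJ'$ is at least $B+\opt-\psi(I_1)-\Lambda^2/B$. It is also at most $B+\Lambda$. Apply Theorem \ref{thm:main} to $\cJ'$ with accuracy $N^{-5}$. We obtain a policy $\sigma'$ with
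\begin{equation}\label{eq:EY}
\E[Y]\ge B+\opt-\psi(I_1)-2\Lambda/N\ge B-2\Lambda.
\end{equation}

Our policy $\sigma$ follows $\sigma'$, but stops just before the sum of the $\gamma_o^-$ would exceed $N\Lambda$. Consider a path of $\sigma'$, and let $Z$ be the score of the part played by $\sigma$. We use \eqref{eq:Y} and $e^{-x}\le1-x+x^2/2$.
\begin{itemize}
\item If $\gamma^-\le N\Lambda$, then $Y\le B+Z+\gamma^-\Lambda/B+(\gamma^-)^2/(2B)\le B+Z+\Lambda/N$.
\item Otherwise $Y\le\Lambda+B-N\Lambda+\Lambda/(2N)$ and $Z\ge-N\Lambda-\Lambda$. So $Y\le B+Z+\Lambda/N+2\Lambda$.
\end{itemize}
We always have $Y\le B+\Lambda$, and in the second case $Y\le B+\Lambda-N\Lambda/2$. By \eqref{eq:EY}, the second case has probability at most $6/N$. Hence the expected profit of $\sigma$ is
\[
\psi(I_1)+\E[Z]\ge\psi(I_1)+\E[Y]-B-\frac{13\Lambda}N\ge\opt-\frac{15\Lambda}N\ge\opt-\ep\Delta.\qedhere
\]
\end{proof}

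\section{Lower Bounds}

In this section we prove Theorem \ref{thm:lower}. For a graph with $N$ edges, let $\mathrm{vc}$ be the minimum size of a vertex cover. Vertex cover in cubic graphs is APX-hard \cite{AK}, and $\mathrm{vc}\ge N/3$ in such graphs. By the PCP theorem \cite{ALMSS}, there is thus a constant $\beta>0$ for which 3-SAT reduces in polynomial time to finding a vertex cover of size at most $\mathrm{vc}+\beta N$ in a cubic graph. Under ETH, there is hence a constant $c_0>0$ for which this cannot be done in time $2^{O(N^{c_0})}$.

The idea is that the policy first sells some vertices. It is then tested on a random edge, and gains if it has kept an endpoint. There are too few values to name the edge, so its address is stored in the numbers of unused items.

\begin{proof}[The proof of Theorem \ref{thm:lower}]
(a) Take a cubic graph with vertex set $W$ and $N$ edges. Let $k=\lfloor(K-5)/2\rfloor$ and $b=\lceil N^{1/k}\rceil$. Identify the edges with distinct \emph{addresses} in $\{0,\dots,b-1\}^k$. We use the $2k+5$ values
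\[
s_0<s_1<\dots<s_k<t_1<t_2<t_3<r_1<\dots<r_k<z,
\]
plus an unused value if $K$ is even. Write $s_{k+1}=t_1$. We start at $s_0$, with $h=0$ and $T=n$. For an address $x$, put
\[
p(x)=\prod_{l=1}^k\frac1b\Big(1-\frac1b\Big)^{b-1-x_l}\ge(3b)^{-k},\qquad\text{and let}\qquad\alpha=\frac{(3b)^{-k}}{2kb^2}.
\]
A \emph{claim} of address $y$ with bonus $\theta$ is an option with profit $\theta+\frac1{2k}\sum_l(1-y_l^2/b^2)$. It moves to $r_l$ with probability $y_l/(bk)$ for each $l$, and otherwise to $z$. The items are listed below. Unless specified, an item has profit $0$ and leaves the value unchanged.
\begin{itemize}
\item Three links move from $s_0$ to $s_1$, from $t_1$ to $t_2$, and from $t_2$ to $t_3$, respectively.
\item For each $l\in[k]$ there are $b$ identical \emph{$l$-coins}. At $s_l$ such a coin moves to $s_{l+1}$ with probability $1/b$. At $r_l$ it has profit $1/b$.
\item For each address $y$ there is a default item. At $t_1$ it claims $y$ with bonus $0$.
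\item For each vertex there is an item. At $s_0$ it is sold for profit $\alpha$. At $t_i$ it claims its $i$-th edge $e$ with bonus $\alpha/p(e)\le1/(2kb^2)$.
\end{itemize}
Assumption \ref{as} holds. Sales, the claim and the coins each earn at most $1$, so $\mopt\le3$.

Since $\DP$ is monotone in the item set, it never helps to play an item where it does nothing. After leaving $s_0$, an optimal policy therefore tosses $l$-coins at each $s_l$ until it moves on or runs out. It reaches $t_1$ with exactly $x_l$ unused $l$-coins for all $l$ with probability $p(x)$. A claim of $y$ with bonus $\theta$, followed by cashing the coins, is then worth
\[
\theta+\frac1{2k}\sum_l\Big(1-\frac{y_l^2}{b^2}+\frac{2x_ly_l}{b^2}\Big)=\phi(x)+\theta-\frac{\|x-y\|_2^2}{2kb^2},\qquad\text{where }\phi(x)=\frac1{2k}\sum_l\Big(1+\frac{x_l^2}{b^2}\Big).
\]
Every claim with $y\ne x$ is worth at most $\phi(x)$, and the default item of $x$ achieves $\phi(x)$. So the optimal continuation is worth $\phi(x)+\alpha/p(x)$ if $x$ is an edge with an unsold endpoint, and $\phi(x)$ otherwise.

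Let $X\subseteq W$ be the set of unsold vertices, and let $\mathrm{unc}(X)$ be the number of edges that it leaves uncovered. The best expected profit given $X$ is
\begin{equation}\label{eq:vc}
\Gamma-\alpha\big(|X|+\mathrm{unc}(X)\big),\qquad\text{where }\Gamma=\alpha(|W|+N)+\sum_xp(x)\phi(x).
\end{equation}
Every $X$ extends to a vertex cover of size at most $|X|+\mathrm{unc}(X)$. Hence $\opt=\Gamma-\alpha\cdot\mathrm{vc}$.

Take $\ep=\alpha\beta N/3$. Nothing random happens at $s_0$, so we can read off $X$ by running a policy. By \eqref{eq:vc}, a policy of profit $\opt-\ep\cdot\mopt$ yields a vertex cover of size at most $\mathrm{vc}+\beta N$. For fixed $K$, the instance has size polynomial in $N$. Since $N\ge(b/2)^k$, we have $1/\ep=O(b^2)=O(N^{2/k})$. As $K\le8k$, this gives $(1/\ep)^{cK}=O(N^{16c})$. Both claims follow if $c\le c_0/16$.

(b) Use $k=1$, and let $q$ be an integer. Add a new smallest value and start there. Add an item that moves from it to $s_0$ with profit $-\Gamma+\alpha(q+\frac12)$. Then $\opt>0$ if and only if $\mathrm{vc}\le q$.

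(c) Use a value $s_0$, one value for each edge, and a value $z$, in this order. One item moves from $s_0$ to a uniformly random edge. A vertex item is sold at $s_0$ for $1/N$. At an incident edge, it earns $1$ and moves to $z$. The best profit given $X$ has the form \eqref{eq:vc}, with $\alpha=1/N$ and $\Gamma=1+|W|/N$. Also $\mopt\le2$. The claim follows if $c\le\beta/2$.
\end{proof}

\section{Concluding Remarks}

For every fixed $K\ge7$, and under ETH, the cost of accuracy $\ep$ in this class of dynamic programs is $2^{(1/\ep)^{\Theta(K)}}$. It has this form with or without monotone values, and, for nonnegative profits, with additive or relative error.

Our exponents are large, so the algorithm is not practical. We have not determined the constant in $\Theta(K)$, or the exact growth in $K$ for a fixed $\ep$. The lower bound concerns the general model, and individual applications may have faster schemes. It would also be interesting to replace the bound $T$ by a general matroid constraint, as Fu, Li and Xu ask for Probemax.

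\appendix

\section{Proof of Lemma \ref{lem:short}}\label{app:short}

\emph{Rounding.} Consider each pair $(I,J)$ with $I\in\cV$ and $J\in\cV\cup\{\top\}$, now including $J=I$. Rank the items by the largest $P_o(J)$ among their options at $I$. \emph{Mark} the first $T+2K$ items, and let $s(I,J)$ be this probability for the last of them. (If there are fewer items, solve the instance exactly.) For each option $o$ of an item that is never marked, round $P_o(J)$ down to a multiple of $s(I_o,J)/L^8$. Send the lost probability to $\bot$. Let $\DP'$ refer to the rounded instance. Any policy wins at least as often in the true instance as in the rounded one.

We claim that $\DP(I,S,t)\le(1+4K/L^8)^t\,\DP'(I,S,t)$ whenever $|\cA\setminus S|+t\le T$. Let $t\ge1$, let $a\in S$ be unmarked, and let $s(I,J)>0$. At least $2K$ of the items marked for $(I,J)$ lie in $S$. By Lemma \ref{lem:relay}, one of them, $b$, satisfies
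\[
\DP'(J,S\setminus\{a,b\},t-1)\ge\tfrac12\DP'(J,S\setminus a,t-1).
\]
(For $J=\top$ both values of $\DP'$ are $1$.) Playing $b$ at $I$ shows that $s(I,J)\,\DP'(J,S\setminus a,t-1)\le2\DP'(I,S,t)$. Hence every option $o$ of $a$ at $I$ satisfies
\[
\sum_JP_o(J)\,\DP'(J,S\setminus a,t-1)\le\Big(1+\frac{2(K+1)}{L^8}\Big)\DP'(I,S,t).
\]
For marked items this is immediate, since they are not rounded. The claim follows by induction on $t$. As $T<L^7$, we get $\DP'(I_1,\cA,T)\ge(1-4K/L)\opt$.

\emph{Discarding items.} The \emph{type} of an option of an unmarked item consists of $I_o$ and its rounded probabilities. There are at most $d'=K(L^8+1)^{K+1}$ types. Call a type \emph{frequent} if at least $d'LT$ unmarked items have an option of this type. For each frequent type, greedily choose $L$ lists of $T$ such items, so that all lists are disjoint.

Let $S_j$ be the union of the $j$-th lists. By Lemma \ref{lem:relay}, some $j$ has $\DP'(I_1,\cA\setminus S_j,T)\ge(1-K/L)\DP'(I_1,\cA,T)$. In a policy that avoids $S_j$, we can replace every option of a frequent type by an identical option of a fresh item from the $j$-th list of that type.

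So it suffices to keep the marked items, the listed items, and the items with an option of an infrequent type. These are $L^{O(K)}$ items in total. We solve the rounded instance on them exactly by Bellman's recursion. \qed

\section{Proof of Lemma \ref{lem:sample}}\label{app:sample}

If $Q'=0$, there are no purchases and nothing to prove. Otherwise, consider functions of a probability vector $z$ indexed by the scarce classes. Let $\mathcal F=\{z\mapsto\theta z(\tau):\theta\in[0,1],\ \tau\text{ scarce}\}$, and define
\[
\cL_0=\{0\},\qquad\cL_{r+1}=\mathrm{conv}\big\{\max(\phi,\ell):\phi\in\mathcal F,\ \ell\in\cL_r\big\}.
\]

\emph{The sample is accurate on $\cL_D$.} For fixed $z^1,\dots,z^m$ and independent uniform signs $\epsilon_l$, write $\mathrm{Rad}(\mathcal H)=\E\sup_{\ell\in\mathcal H}\sum_l\epsilon_l\ell(z^l)$. We use two standard facts \cite[Lemmas 26.2 and 26.9]{SB}.
\begin{itemize}
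\item \emph{Symmetrization.} For i.i.d.\ points $z^l$, we have $\E\sup_{\ell\in\mathcal H}\sum_l(\ell(z^l)-\E\ell(z^l))\le2\,\E\,\mathrm{Rad}(\mathcal H)$.
\item \emph{Contraction.} Composing all functions of $\mathcal H$ with one $1$-Lipschitz map does not increase $\mathrm{Rad}$.
\end{itemize}
Taking convex hulls does not change $\mathrm{Rad}$. Bounding a maximum by a Euclidean norm gives $\mathrm{Rad}(\mathcal F)\le(\sum_{l,\tau}z^l(\tau)^2)^{1/2}\le\sqrt m$. Since $\max(\phi,\ell)=\phi+(\ell-\phi)^+$, contraction gives $\mathrm{Rad}(\cL_{r+1})\le\mathrm{Rad}(\cL_r)+2\sqrt m$. So $\mathrm{Rad}(\cL_D)\le2D\sqrt m$, and by symmetrization
\[
\E\sup_{\ell\in\cL_D}\Big[\frac{Q'}m\sum_{l}\ell(z_{a_l})-\sum_{a\text{ small}}q_a\ell(z_a)\Big]\le\frac{4DQ}{\sqrt m}=\frac{4\rho}d.
\]
Items with $q_a=0$ are omitted from the sum. The supremum is nonnegative because $0\in\cL_D$. By Markov's inequality it is at most $\rho$ with probability at least $1-4/d$. Assume that this is the case, and that $\cU$ is nonempty.

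\emph{Accuracy implies admissibility.} For a probability distribution $\pi$ on $\cU$, put
\[
\ell_\pi(z)=\max\Big\{\sum_{v\in\mathcal N}\pi_vz(\tau_v):\ \mathcal N\text{ is an antichain of }\cU\Big\}.
\]
We claim that $\ell_\pi\in\cL_D$. More generally, a forest of depth at most $r$ with nonnegative node weights of total at most $1$ gives a function in $\cL_r$. Indeed, the function is the sum of the contributions of its trees. A tree with root $v$ and total weight $s>0$ contributes $s\cdot\max\{(\pi_v/s)z(\tau_v),\ell'(z)\}$. Here $\ell'$ is the function of the forest below $v$ with weights $\pi/s$, so $\ell'\in\cL_{r-1}$ by induction. The numbers $s$ sum to at most $1$, and $0\in\cL_r$. This proves the claim.

For each token $l$, the nodes $v$ with $l\in B_v$ form an antichain. Therefore
\[
\zeta\le\sum_v\pi_v\sum_{l\in B_v}R_l(\tau_v)\le\frac{Q'}m\sum_l\ell_\pi(z_{a_l})\le\sum_{a\text{ small}}q_a\ell_\pi(z_a)+\rho.
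\]
Let $\chi_\cdot(a)$ be the indicator of an antichain attaining $\ell_\pi(z_a)$. This $\chi$ satisfies the first constraints of \eqref{eq:adm}, and
\[
\sum_v\pi_v\sum_a\chi_v(a)\,w_a(\tau_v)\ge\zeta-\rho.
\]
Such a $\chi$ exists for every $\pi$. By the minimax theorem, a single $\chi$ satisfying the first constraints works for all $\pi$. This $\chi$ solves \eqref{eq:adm}. \qed

\end{document}
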